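\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=black]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newcommand\R{\mathbb{R}}
\newcommand\Z{\mathbb{Z}}
\newcommand\one{\mathbf{1}}
\newcommand\cH{\mathcal{H}}
\newcommand\cI{\mathcal{I}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\title[Bochner--Riesz theory on manifolds with ends]{Unequal ends and trapped waves: Bochner--Riesz theory on manifolds with ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chen, He, Sikora and Yan found the sharp $L^p$ range for Bochner--Riesz means on a weighted line with two ends of dimensions greater than two. We extend their theorem to any number of ends of any dimensions $d_j\ge1$, and we prove its low-energy counterpart on connected sums of manifolds $\R^{d_j}\times Z_j$ with $Z_j$ compact. Let $D$ and $d$ be the largest and smallest end dimensions of such a manifold. The low-energy means of order $\delta$ are uniformly bounded on $L^p$ if and only if $\delta\ge(D-d)|1/p-1/2|$ and the Euclidean means are bounded on $L^p(\R^D)$. For $4d\le 3D$ this gives an explicit range for every $p$. At high energy the prediction of the model can fail: on an $N$-dimensional manifold with Euclidean ends, strong trapping raises the critical index to exactly $N|1/p-1/2|$. We also obtain the sharp H\"ormander-type multiplier theorem for the model.
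\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper is about Bochner--Riesz summability on spaces whose ends have different dimensions at infinity. We consider two kinds of spaces $M$.

A \emph{manifold with ends} is a connected complete Riemannian manifold of dimension $N\ge2$ which is the disjoint union of a compact set $K$ and finitely many ends
\[
E_j=\{x\in\R^{d_j}:|x|>1\}\times Z_j,\qquad 1\le d_j\le N .
\]
Here $Z_j$ is a closed connected manifold, possibly a point, and $E_j$ carries the product metric. For $d_j=1$ we take $E_j=(1,\infty)\times Z_j$. Up to scaling, this class contains the connected sums studied in \cite{HS,HNS}; see \cite{GS} for their heat kernels. When the $d_j$ are not all equal, the volume is not doubling.

A \emph{star} consists of finitely many, and at least two, half-lines $E_j=(1,\infty)$ attached to a single vertex $K$ at $r=1$. The measure on $E_j$ is $r^{d_j-1}dr$, where $d_j\ge1$ is real. The star with two ends is the one-dimensional model of \cite{HS1D,CHSY}.

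In both cases $L$ is the non-negative self-adjoint operator associated with the form $\int_M|\nabla f|^2$. On a star, functions in the form domain are continuous at the vertex. For $R>0$ and $\delta\ge0$ the Bochner--Riesz means are
\[
\sigma_R^\delta(L)=\Bigl(1-\frac{L}{R^2}\Bigr)_+^\delta ,
\]
and $\delta=0$ gives the spectral projections. Throughout,
\[
D=\max_jd_j,\qquad d=\min_jd_j,\qquad \theta=\Bigl|\frac1p-\frac12\Bigr| .
\]

For a star with two ends and $d_1,d_2>2$, Chen, He, Sikora and Yan \cite[Theorems~1.1 and~1.2]{CHSY} proved that $\sigma_R^\delta(L)$ is bounded on $L^p$ uniformly in $R$ exactly when
\begin{equation}\label{herz}
\delta>D\theta-\tfrac12
\end{equation}
and
\begin{equation}\label{feff}
\delta\ge(D-d)\theta .
\end{equation}
The first condition comes from Herz's radial theory \cite{Herz}. They interpret the second as an analogue of Fefferman's ball multiplier obstruction \cite{Fe}. They asked what happens when $d_j\le2$, whether their conditions are necessary or sufficient on manifolds, and what the sharp H\"ormander-type theorem is \cite[Section~8, Q1, Q2, Q4]{CHSY}.

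On manifolds, the closest earlier results are the following. Chen, Sikora and Yan \cite{CSY} treated sufficiently smooth multipliers on connected sums with unequal ends. Guillarmou, Hassell and Sikora \cite{GHS} treated asymptotically conic manifolds of dimension at least three, where all ends have the same dimension. They obtained sharp estimates in the Stein--Tomas range at low energy, and at all energies in the absence of trapping. The recent paper of He and Sikora \cite{HeS} relates Bochner--Riesz summability to resolvent growth for general self-adjoint operators.

Our first result removes the restrictions on the model and answers Q1.

\begin{theorem}\label{main_star}
Let $M$ be a star with arbitrary dimensions $d_j\ge1$. Let $1\le p\le\infty$ and $\delta\ge0$. The following are equivalent.
\begin{enumerate}
\item[(a)] $\sup_{R>0}\|\sigma_R^\delta(L)\|_{p\to p}<\infty$.
\item[(b)] $\sigma_R^\delta(L)$ is bounded on $L^p$ for some $R>0$.
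\item[(c)] Conditions \eqref{herz} and \eqref{feff} hold.
\end{enumerate}
\end{theorem}

The main result passes from the model to manifolds. It requires no symmetry and no assumption on the geodesic flow, and it allows parabolic ends. We write $\Delta_{\R^n}$ for the non-negative Euclidean Laplacian.

\begin{theorem}\label{main_mfd}
Let $M$ be a manifold with ends. There is $R_0>0$, depending only on $M$, such that for all $1\le p\le\infty$ and $\delta\ge0$,
\begin{equation}\label{low}
\sup_{0<R\le R_0}\|\sigma_R^\delta(L)\|_{p\to p}<\infty
\end{equation}
if and only if \eqref{feff} holds and $\sigma_1^\delta(\Delta_{\R^D})$ is bounded on $L^p(\R^D)$.
\end{theorem}

Thus \eqref{feff} is necessary on every manifold with ends, as predicted in \cite{CHSY}. At low energy it is the only obstruction that is not already present in $\R^D$. If the ends are sufficiently unequal, it excludes all the open cases of the Euclidean problem.

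\begin{coro}\label{explicit}
Let $M$ be a manifold with ends such that $4d\le3D$ or $D\le2$. For $1\le p\le\infty$ and $\delta>0$, the bound \eqref{low} holds if and only if \eqref{herz} and \eqref{feff} hold.
\end{coro}

For example, on $\R^4\#(\R^3\times S^1)$ the low-energy range is exactly $\delta>4\theta-\frac12$, $\delta\ge\theta$.

The restriction on $R$ cannot be dropped. Suppose that all ends are Euclidean, that is, $d_j=N$. We call $M$ \emph{strongly trapping} if $L$ has scattering resonances $\lambda_n-i\gamma_n$ with
\begin{equation}\label{trap}
\lambda_n\to\infty,\qquad 0<\gamma_n\le C_m\lambda_n^{-m}\quad\text{for every }m .
\end{equation}
The definition of a resonance is recalled in Section~\ref{sec:trap}.

\begin{theorem}\label{main_trap}
Let $M$ be a manifold with ends of dimension $N$, and let $1\le p\le\infty$.
\begin{enumerate}
\item[(a)] If $\delta>N\theta$, then $\sup_{R>0}\|\sigma_R^\delta(L)\|_{p\to p}<\infty$.
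\item[(b)] If the ends are Euclidean, $M$ is strongly trapping and $0\le\delta<N\theta$, then this supremum is infinite.
\end{enumerate}
For every $N\ge2$ there are rotationally symmetric strongly trapping metrics on $\R^N\#\R^N$.
\end{theorem}

On these manifolds \eqref{herz} and \eqref{feff} are insufficient for every $p\ne2$. This includes some metrics on the rotationally symmetric $\R^2\#\R^2$, the test case proposed in Q2. It was shown in \cite{GHS} that trapping can destroy the restriction estimate for the spectral measure. Theorem~\ref{main_trap} shows that it also changes the Bochner--Riesz index, and determines the new index.

Finally, Theorem~\ref{hor} answers Q4. On a star, the scale-invariant $W^{s,2}$ multiplier theorem holds for $s>\max\{D\theta,\frac12+(D-d)\theta\}$, and this threshold is sharp. We do not determine the high-energy range on a general manifold with ends; see Section~\ref{sec:open}.

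\subsection{Organisation of the paper}
Section~\ref{sec:pre} subtracts from the resolvent the resolvents of the individual ends. The remainder corresponds to the $kk$ part in \cite{CHSY}. On a manifold it is not explicit, and we continue it across the spectrum by a coercivity estimate for the Dirichlet-to-Neumann form. Section~\ref{sec:dyadic} shows that every dyadic piece of the remainder is dominated by one kernel of Hardy--Hilbert type. Section~\ref{sec:BR} deduces the positive statements. Section~\ref{sec:nec} proves necessity in Theorems~\ref{main_star} and~\ref{main_mfd}, and Section~\ref{sec:trap} treats trapping. Section~\ref{sec:hor} contains the multiplier theorem.

\section{Preliminaries}\label{sec:pre}

\subsection{The model operators}
Operator norms on $L^p$ are computed on $L^2\cap L^p$. Spectral multipliers have the same norm on $L^p$ and $L^{p'}$, so \emph{in all proofs we assume $1\le p\le2$}. Thus $1/p=\frac12+\theta$ and $1/p'=\frac12-\theta$. We put $F_t=F(\cdot/t)$ and fix a real function $\eta\in C_c^\infty((\frac12,2))$ with $\sum_{n\in\Z}\eta(2^{-n}\lambda)=1$ for $\lambda>0$.

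Write $E_j=(1,\infty)\times Y_j\times Z_j$. Here $Y_j=S^{d_j-1}$ if $M$ is a manifold and $d_j\ge2$, and $Y_j$ is a point otherwise. On a star $Z_j$ is also a point. We denote the first coordinate by $|x|$ and set $|x|=1$ on $K$.

The model operator $L_j$ is obtained by extending the end down to $|x|=0$. On a manifold it is the Laplacian of $\R^{d_j}\times Z_j$, restricted to even functions if $d_j=1$. On a star it is the Bessel operator $B_{d_j}$, where $B_a$ is generated in $L^2(\R_+,r^{a-1}dr)$ by the form $\int_0^\infty|f'|^2r^{a-1}dr$ on $C_c^\infty[0,\infty)$. The following facts are known.

\begin{lemma}\label{bessel}
Let $a\ge1$.
\begin{enumerate}
\item[(i)] If $1<p<\infty$ and $s>\max\{a\theta,\frac12\}$, then $\|F(\sqrt{B_a})\|_{p\to p}\lesssim\sup_{t>0}\|\eta F(t\cdot)\|_{W^{s,2}}$.
\item[(ii)] If $1\le p\le\infty$, $\delta\ge0$ and $\delta>a\theta-\frac12$, then $\sup_{R>0}\|\sigma_R^\delta(B_a)\|_{p\to p}<\infty$.
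\item[(iii)] If $F$ is supported in $[\frac12,2]$ and $m$ is large, then $\sup_{t>0}\|F_t(\sqrt{B_a})\|_{1\to1}\lesssim\|F\|_{C^m}$.
\end{enumerate}
\end{lemma}

For $a>1$ and $1<p<2a/(a+1)$, part (i) is contained in \cite[Corollary~1.5]{GaSe}; see also \cite{GT}. The other $p$ follow by interpolation with $L^2$, and $a=1$ is H\"ormander's theorem on $\R$. Part (ii) is Herz's theorem \cite{Herz} if $\delta=0$, and follows from (i) if $\delta>0$ and $1<p<\infty$. The $L^1$ statements hold because Hankel convolution with an integrable function is bounded on $L^1$ \cite{Hi}.

\subsection{Asymptotics for the special functions}
Let $\nu_j=d_j/2-1$. The decaying solution of $(L+z^2)u=0$ on $E_j$ whose boundary value is a spherical harmonic of degree $\ell$ has the radial factor
\[
P_{j,\ell}(z,r)=r^{-\nu_j}\frac{K_{\nu_j+\ell}(zr)}{K_{\nu_j+\ell}(z)} .
\]
Only $\ell=0$ occurs if $Y_j$ is a point. We set $\Lambda_{j,\ell}(z)=-\partial_rP_{j,\ell}(z,1)$. Define
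\[
h_j(t)=t^{-\frac{d_j-1}2}\quad(t\ge1),\qquad
h_j(t)=\begin{cases}t^{2-d_j},&d_j>2,\\ \log(e/t),&d_j=2,\\ 1,&d_j<2,\end{cases}\quad(0<t\le1),
\]
and $g_j(t)=t^{d_j-2}h_j(t)$ for $0<t\le1$. The function $h_j$ is non-increasing, and
\begin{equation}\label{hprop}
h_j(tr)\ge r^{-d_j}h_j(t)\quad(r\ge1,\ t>0),\qquad 1\le g_j(t)\le t^{-1}\quad(t\le1).
\end{equation}
We work in the sector
\[
\Sigma=\{z:\ 0<|z|<c_0,\ -5\pi/8<\arg z<\pi/8\},
\]
which contains $(0,c_0)$ and $-i(0,c_0)$. The constant $c_0\le\frac14$ depends only on $M$ and will be decreased finitely many times. We take $c_0^2$ smaller than every non-zero eigenvalue of every $Z_j$.

\begin{lemma}\label{special}
For small $c_0$, the functions $P_{j,\ell}$ and $\Lambda_{j,\ell}$ are holomorphic in $z\in\Sigma$. With $t=|z|$,
\begin{equation}\label{mode0}
|e^{zr}P_{j,0}(z,r)|\lesssim\frac{h_j(tr)}{h_j(t)}\quad(r\ge1),\qquad
\Re\bigl(e^{i\pi/4}\Lambda_{j,0}(z)\bigr)\gtrsim\frac1{g_j(t)} .
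\end{equation}
If $Y_j$ is a sphere, then uniformly in $\ell\ge1$,
\begin{equation}\label{model}
|e^{zr}P_{j,\ell}(z,r)|\lesssim\Bigl(\frac34\Bigr)^\ell\frac{h_j(tr)}{h_j(t)}\quad(r\ge2),\qquad
\Lambda_{j,\ell}(z)=2\nu_j+\ell+O(t).
\end{equation}
\end{lemma}

\begin{proof}
Write $\nu=\nu_j$. By the standard asymptotics \cite{Wa}, $|e^ww^{-\nu}K_\nu(w)|\lesssim h_j(|w|)$ for $|\arg w|\le3\pi/4$, and the reverse inequality holds for small $w$. This gives the first estimate in \eqref{mode0}. Moreover, as $z\to0$,
\[
\Lambda_{j,0}(z)=\frac{zK_{\nu+1}(z)}{K_\nu(z)}=(1+o(1))
\begin{cases}d_j-2,&d_j>2,\\ 1/\log(1/t),&d_j=2,\\ c_jz^{2-d_j},&d_j<2,\end{cases}
\]
with $c_j>0$. In the last case $0<2-d_j\le1$, so $|\arg(e^{i\pi/4}z^{2-d_j})|<3\pi/8$. This proves \eqref{mode0}.

Now let $\ell\ge1$ and $\mu=\nu+\ell$, so that $\mu=1$ or $\mu\ge\frac32$. By \cite[\S7.3]{Wa}, $w^\mu e^wK_\mu(w)$ is a constant multiple of
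\[
q(w)=\frac1{\Gamma(2\mu)}\int_0^\infty e^{-u}u^{\mu-\frac12}(u+2w)^{\mu-\frac12}\,du,\qquad q(0)=1 .
\]
Since $|u+2w|\le(1+|w|)(u+2)$, we have $|q(w)|\le e^2(1+|w|)^{\mu-1/2}$. For $w\in\Sigma$,
\[
|q'(w)|\le\frac1{\Gamma(2\mu-1)}\int_0^\infty e^{-u}u^{\mu-\frac12}|u+2w|^{\mu-\frac32}\,du\le e^2 .
\]
Here we used $|u+2w|\le u+2$ if $\mu\ge\frac32$, and $|u+2w|\ge u/2$ if $\mu=1$. Hence $|q|\ge\frac12$ on $\Sigma$, for a $c_0$ independent of $\ell$. The identity
\[
P_{j,\ell}(z,r)=r^{-2\nu-\ell}e^{-z(r-1)}q(zr)/q(z)
\]
gives the formula for $\Lambda_{j,\ell}$, and also
\[
|e^{zr}P_{j,\ell}(z,r)|\lesssim r^{-2\nu}(1+tr)^{\nu-\frac12}(r^{-1}+t)^\ell .
\]
For $r\ge2$ we have $r^{-1}+t\le\frac34$. If $d_j>2$, then $r^{-2\nu}(1+tr)^{\nu-1/2}\simeq h_j(tr)/h_j(t)$, and we are done. If $d_j=2$, we use one of the factors $r^{-1}+t$ and the inequality $r^{-1}(1+tr)^{1/2}\lesssim h_j(tr)/h_j(t)$. For $tr\le1$ this follows from $\log(e/t)\le r\log(e/(tr))$, and for $tr\ge1$ from $t\log(e/t)\le1$.
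\end{proof}

On the spectrum we also use the formula
\begin{equation}\label{hankel}
P_{j,0}(-i\lambda,r)=r^{-\frac{d_j-1}2}e^{i\lambda(r-1)}\frac{a_j(\lambda r)}{a_j(\lambda)},\qquad a_j(u)=u^{\frac12}e^{-iu}H^{(1)}_{\nu_j}(u).
\end{equation}
On every half-line $[c,\infty)$ with $c>0$, the function $a_j$ is a symbol of order zero and $|a_j|\simeq1$. It has a non-zero limit at infinity. Hence $\Lambda_{j,0}(-i\lambda)$ is a symbol of order one there, and the Wronskian identity gives
\begin{equation}\label{wronsk}
\Im\Lambda_{j,0}(-i\lambda)=-\frac{2\lambda}{\pi|a_j(\lambda)|^2}.
\end{equation}

\subsection{Resolvent construction}
Let $\Omega_j=E_j$ on a star and $\Omega_j=E_j\cap\{|x|\ge2\}$ on a manifold. For $\Re z>0$ put
\[
W_z=(L+z^2)^{-1}-\sum_j\one_{\Omega_j}(L_j+z^2)^{-1}\one_{\Omega_j}.
\]
For small real $z$, the resolvent on connected sums was constructed in \cite{HS,HNS} by a parametrix. We need it near the spectrum, and use the classical reduction to a boundary problem on $K$.

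\begin{proposition}\label{resolvent}
For small $c_0$ the following statements hold.
\begin{enumerate}
\item[(i)] For $x\in\Omega_j$ and $y\in\Omega_k$, the kernel $W_z(x,y)$ extends holomorphically to $z\in\Sigma$. With $t=|z|$,
\begin{equation}\label{Wbound}
\bigl|e^{z(|x|+|y|)}W_z(x,y)\bigr|\lesssim\min\{g_j(t),g_k(t)\}\,\frac{h_j(t|x|)}{h_j(t)}\,\frac{h_k(t|y|)}{h_k(t)} .
\end{equation}
\item[(ii)] On a manifold, the same holds with $j=k$ when $|x|<2$, $y\in\Omega_k$ and $|y|\ge6$.
\item[(iii)] For $j\ne k$, the mean of $W_z$ over $\{x\in\Omega_j,\ y\in\Omega_k:\ |x|=r,\ |y|=\rho\}$ equals
\[
\tau_{jk}(z)P_{j,0}(z,r)P_{k,0}(z,\rho),
\]
where $\tau_{jk}$ is holomorphic in $\Sigma$ and not identically zero.
\end{enumerate}
\end{proposition}

\begin{proof}
In Steps 1--3, $M$ is a manifold. All pairings in this proof are bilinear.

\emph{Step 1: extension to the ends.} Let $U\in H^1(K)$. Write its trace on $\partial E_j$ as $\sum_\ell U_{j,\ell}+U_j^\perp$. Here $U_{j,\ell}$ is a spherical harmonic of degree $\ell$ which is constant on $Z_j$, and $U_j^\perp$ has mean zero over $Z_j$.

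On the subspace of $H^1(E_j)$ consisting of functions with mean zero over $Z_j$, the form $\int|\nabla v|^2$ is coercive, by the spectral gap of $Z_j$. It stays coercive after adding $z^2\int|v|^2$ and conjugating by $e^{\alpha|x|}$, provided $|z|$ and $\alpha>0$ are small. By the Lax--Milgram lemma, the equation $(L+z^2)v=0$ has a unique solution $v=P_z^\perp U$ in this subspace with trace $U_j^\perp$. It is holomorphic in $z^2$ near $0$, and $\|e^{\alpha|x|}v\|_{H^1(E_j)}\lesssim\|U\|_{H^1(K)}$. Interior elliptic estimates then give $|v(x)|\lesssim e^{-\alpha|x|}\|U\|_{H^1(K)}$ on $\Omega_j$.

Define $P_zU=U$ on $K$, and
\[
P_zU=\sum_\ell P_{j,\ell}(z,|x|)\,U_{j,\ell}+P_z^\perp U\quad\text{on }E_j .
\]
For $x\in\Omega_j$ let $p_x(z)\in H^1(K)^*$ be the functional $U\mapsto P_zU(x)$. We have $\|U_{j,\ell}\|_\infty\lesssim(1+\ell)^{d_j}\|U\|_{H^1(K)}$. If $c_0<\alpha/2$, then Lemma~\ref{special} and \eqref{hprop} show that $p_x$ is holomorphic in $\Sigma$ and
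\begin{equation}\label{px}
\|e^{z|x|}p_x(z)\|_{H^1(K)^*}\lesssim h_j(t|x|)/h_j(t).
\end{equation}

\emph{Step 2: coercivity.} Define $A(z):H^1(K)\to H^1(K)^*$ by
\[
\langle A(z)U,V\rangle=\int_K(\nabla U\cdot\nabla V+z^2UV)+\sum_{j,\ell}\Lambda_{j,\ell}(z)\int_{\partial E_j}U_{j,\ell}V_{j,\ell}+b_z^\perp(U,V),
\]
where
\[
b_z^\perp(U,V)=\int_{M\setminus K}\bigl(\nabla P_z^\perp U\cdot\nabla P_z^\perp V+z^2P_z^\perp U\,P_z^\perp V\bigr).
\]
By \eqref{model} and the trace theorem, $A(z)$ is bounded and holomorphic in $\Sigma$.

Take $V=\overline U$, multiply by $e^{i\pi/4}$ and take real parts. The terms with $\ell\ge1$ are non-negative by \eqref{model}. Also $b_0^\perp(U,\overline U)\ge0$ and $b_z^\perp=b_0^\perp+O(t^2)$. Therefore \eqref{mode0} gives
\[
\Re\bigl(e^{i\pi/4}\langle A(z)U,\overline U\rangle\bigr)\ge c\|\nabla U\|_{L^2(K)}^2+c\sum_j\frac{|U_{j,0}|^2}{g_j(t)}-Ct^2\|U\|_{H^1(K)}^2 .
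\]
Since $K$ is connected, $\|U\|^2_{H^1(K)}\lesssim\|\nabla U\|_{L^2(K)}^2+|U_{j,0}|^2$ for each $j$. Since $t\le1/g_j(t)\le1$, the last term can be absorbed when $c_0$ is small. Thus $A(z)$ is invertible, and
\begin{equation}\label{Ainv}
\|A(z)^{-1}\|\lesssim\min_jg_j(t),\qquad z\in\Sigma .
\end{equation}

\emph{Step 3: the resolvent.} Let $0<z<c_0$. The decomposition
\[
H^1(M)=H_0^1(M\setminus K)\oplus P_zH^1(K)
\]
is orthogonal for the form of $L+z^2$. By Green's formula, the value of this form at $(P_zU,P_zV)$ is $\langle A(z)U,V\rangle$. Hence
\begin{equation}\label{krein}
(L+z^2)^{-1}=(L_{\rm Dir}+z^2)^{-1}+P_zA(z)^{-1}P_z^{\mathsf t},
\end{equation}
where the first term on the right is the Dirichlet resolvent of the ends, extended by zero.

Steps 1 and 2 also apply to $L_j$, with $K$ replaced by the set $\{|x|\le1\}$ of the model. They give an operator $A_j(z)$ with $\|A_j(z)^{-1}\|\lesssim g_j(t)$. The Dirichlet terms for $L$ and $L_j$ cancel, so on $\Omega_j\times\Omega_k$,
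\[
W_z(x,y)=\langle p_x,A(z)^{-1}p_y\rangle-\delta_{jk}\langle p_x,A_j(z)^{-1}p_y\rangle .
\]
Here $p_x$ and $p_y$ depend only on traces, so they make sense for the model too. The right side is holomorphic in $\Sigma$, and (i) follows from \eqref{px} and \eqref{Ainv}.

For (ii), repeat the construction with $K'=\{|x|\le3\}$ in place of $K$; this amounts to rescaling the metric. For $|y|\ge6$, formula \eqref{krein} identifies the resolvent kernel, as a function of $x\in K'$, with $A'(z)^{-1}p'_y(z)$. The $H^1(K')$ norm of this function is controlled by \eqref{px} and \eqref{Ainv}. It solves $(L+z^2)v=0$ in the interior of $K'$, because $p'_y$ vanishes on functions with zero trace. Interior estimates give (ii).

For (iii), let $\beta_j$ be the functional $U\mapsto U_{j,0}$. The mean of $p_x$ over $\{|x|=r\}\cap\Omega_j$ is $P_{j,0}(z,r)\beta_j$. So the formula holds with $\tau_{jk}=\langle\beta_j,A^{-1}\beta_k\rangle$. For real $z>0$ the resolvent kernel of the connected manifold $M$ is strictly positive, and hence $\tau_{jk}(z)>0$.

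\emph{Step 4: stars.} Now $K$ is a point, and \eqref{krein} holds with the scalar $A(z)=\sum_j\Lambda_{j,0}(z)$. The resolvent kernel of $L_j$ is $(r\rho)^{-\nu_j}I_{\nu_j}(z\min\{r,\rho\})K_{\nu_j}(z\max\{r,\rho\})$. It differs from the Dirichlet kernel by $I_{\nu_j}(z)K_{\nu_j}(z)P_{j,0}(z,r)P_{j,0}(z,\rho)$. Thus, for $\Re z>0$,
\begin{equation}\label{Wstar}
W_z(x,y)=\Bigl(\frac1{A(z)}-\delta_{jk}I_{\nu_j}(z)K_{\nu_j}(z)\Bigr)P_{j,0}(z,|x|)P_{k,0}(z,|y|).
\end{equation}
On $\Sigma$ we have $|I_{\nu_j}(z)K_{\nu_j}(z)|\lesssim g_j(t)$. So \eqref{mode0} gives (i), and (iii) holds with $\tau_{jk}=1/A$.
\end{proof}

\subsection{Decomposition of the spectral measure}
For a bounded Borel function $F$, define the \emph{scattered part} $T(F)$ by
\begin{equation}\label{decomp}
F(\sqrt L)=\sum_j\one_{\Omega_j}F(\sqrt{L_j})\one_{\Omega_j}+T(F).
\end{equation}
On a manifold, if $F$ is supported in $[0,c_0]$, then
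\begin{equation}\label{tensor}
F(\sqrt{L_j})=F\bigl(\sqrt{\Delta_{\R^{d_j}}}\bigr)\otimes\Pi_j,
\end{equation}
where $\Pi_j$ is averaging over $Z_j$. In the regions covered by Proposition~\ref{resolvent}, Stone's formula gives
\begin{equation}\label{stone}
T(F)(x,y)=\frac2\pi\int_0^\infty F(\lambda)\,\lambda\,\Im W_{-i\lambda}(x,y)\,d\lambda
\end{equation}
for $F$ with compact support in $(0,c_0)$. On a star, \eqref{wronsk} shows that $A(-i\lambda)\ne0$ for all $\lambda>0$. So there \eqref{Wstar} extends to all $z=-i\lambda$, and \eqref{stone} holds for any compact support in $(0,\infty)$.

For $s>0$ let $\cI_m=\{u\ge0:2^m\le1+u<2^{m+1}\}$ and
\[
\|F\|_{(s)}=\|F\|_\infty+\sup_{m\ge0}2^{ms}\|\widehat F\|_{L^2(\cI_m\cup(-\cI_m))} .
\]
Following Garrig\'os and Seeger \cite[Section~3]{GaSe}, we estimate kernels by the function
\[
\kappa_F(u)=\sum_\pm\int_\R|\widehat F(\pm u-\xi)|\,(1+|\xi|)^{-n_0}\,d\xi ,
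\]
where $n_0>s+2$ is a fixed integer. It satisfies
\begin{equation}\label{kappa}
\|\kappa_F\|_{L^2(\cI_m)}\lesssim2^{-ms}\|F\|_{(s)},\qquad \kappa_F(u)\simeq\kappa_F(u')\quad\text{if }|u-u'|\le2 .
\end{equation}
The first property follows from $\|\widehat F(\pm\cdot-\xi)\|_{L^2(\cI_m)}\lesssim(1+|\xi|)^s2^{-ms}\|F\|_{(s)}$.

Set $R_0=c_0/8$.

\begin{lemma}\label{kernel}
Let $F$ be bounded and supported in $[\frac12,2]$, and put $r=|x|$, $\rho=|y|$. If $t\le R_0$, then in the regions of Proposition~\ref{resolvent}(i) and (ii),
\begin{equation}\label{Klow}
|T(F_t)(x,y)|\lesssim t^2\min\{g_j(t),g_k(t)\}\frac{h_j(tr)}{h_j(t)}\frac{h_k(t\rho)}{h_k(t)}\,\kappa_F(tr+t\rho).
\end{equation}
If $M$ is a star and $t>R_0$, then on $E_j\times E_k$,
\begin{equation}\label{Khigh}
|T(F_t)(x,y)|\lesssim t\,r^{-\frac{d_j-1}2}\rho^{-\frac{d_k-1}2}\sum_{b=0}^1\kappa_F\bigl(t(r+\rho-2b)\bigr).
\end{equation}
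\end{lemma}

\begin{proof}
Multiplying $w$ by a cut-off and taking Fourier transforms, we see that
\[
\Bigl|\int F(\lambda)w(\lambda)e^{\pm i\lambda u}\,d\lambda\Bigr|\lesssim\|w\|_{C^{n_0}([1/4,4])}\,\kappa_F(u).
\]
We apply this to \eqref{stone} after the substitution $\lambda\mapsto t\lambda$.

Let $t\le R_0$. For $\lambda\le4t$, the disc of radius $\lambda/4$ about $-i\lambda$ lies in $\Sigma$. By Cauchy's estimates and \eqref{hprop}, the $C^{n_0}([\frac14,4])$ norm of $\lambda\mapsto e^{-it\lambda(r+\rho)}W_{-it\lambda}(x,y)$ is bounded by the right side of \eqref{Wbound}. This proves \eqref{Klow}.

Let $M$ be a star and $\lambda\ge R_0/4$. By \eqref{wronsk}, $1/A(-i\lambda)$ is a symbol of order $-1$. Also
\[
I_{\nu_j}(-i\lambda)K_{\nu_j}(-i\lambda)=\frac{\pi i}{4\lambda}\bigl(|a_j(\lambda)|^2+e^{2i\lambda}a_j(\lambda)^2\bigr).
\]
By \eqref{hankel} and \eqref{Wstar},
\[
W_{-i\lambda}(x,y)=r^{-\frac{d_j-1}2}\rho^{-\frac{d_k-1}2}\sum_{b=0}^1e^{i\lambda(r+\rho-2b)}w_b(\lambda;r,\rho),
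\]
where the $w_b$ are symbols of order $-1$ in $\lambda$, uniformly in $r,\rho\ge1$. This proves \eqref{Khigh}.
\end{proof}

\subsection{A Hardy--Hilbert type inequality}
We call $s$ \emph{admissible} if
\[
s>D\theta\qquad\text{and}\qquad s\ge\tfrac12+(D-d)\theta .
\]
For $s=\delta+\frac12$ these are precisely \eqref{herz} and \eqref{feff}. Given $\kappa\ge0$, put
\[
\cH[\kappa](u,v)=\frac{(1+u+v)^{(D-1)\theta}}{(1+v)^{(d-1)\theta}}\,\kappa(u+v),\qquad u,v>0 .
\]

\begin{lemma}\label{hardy}
Let $1\le p\le2$, let $s$ be admissible, and suppose that $\|\kappa\|_{L^2(\cI_m)}\le2^{-ms}$ for all $m\ge0$. Then the operator with kernel $\cH[\kappa]$ is bounded on $L^p(\R_+,du)$, with a bound independent of $\kappa$.
\end{lemma}

\begin{proof}
Let $C_{m,l}$ be its norm from $L^p(\cI_l)$ to $L^p(\cI_m)$. If $u\in\cI_m$, $v\in\cI_l$ and $n=\max\{m,l\}$, then $u+v\in\cI_n\cup\cI_{n+1}$.

Suppose $l\le m$. By Minkowski's inequality, the kernel $\kappa(u+v)$ maps $L^1(\cI_l)$ to $L^2(\cI_m)$ with norm $O(2^{-ms})$. H\"older's inequality on both intervals gives
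\begin{align*}
C_{m,l}&\lesssim2^{m(D-1)\theta-l(d-1)\theta}\,2^{m\theta}\,2^{-ms}\,2^{l(\frac12-\theta)}\\
&=2^{-(m-l)(s-D\theta)}\,2^{-l(s-\frac12-(D-d)\theta)} .
\end{align*}
Suppose $l>m$. By Cauchy--Schwarz,
\[
\int_{\cI_m}\kappa(u+v)\,du\lesssim2^{m/2-ls},\qquad\int_{\cI_l}\kappa(u+v)\,dv\lesssim2^{l/2-ls}.
\]
Schur's test gives
\[
C_{m,l}\lesssim2^{-(l-m)/(2p)}\,2^{-l(s-\frac12-(D-d)\theta)} .
\]
In both cases $C_{m,l}\lesssim2^{-c|m-l|}$ with $c>0$. Young's inequality on $\ell^p$ finishes the proof.
\end{proof}

\part{Positive estimates}

\section{\texorpdfstring{$L^p$}{Lp} boundedness of dyadic multipliers}\label{sec:dyadic}

In this section $F$ is supported in $[\frac12,2]$.

\begin{proposition}\label{dyadic}
Let $s$ be admissible. Then
\[
\|T(F_t)\|_{p\to p}\lesssim\|F\|_{(s)},
\]
uniformly for $t>0$ on a star, and uniformly for $0<t\le R_0$ on a manifold.
\end{proposition}

\begin{proof}
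We claim that for $x\in\Omega_j$, $y\in\Omega_k$, $r=|x|$ and $\rho=|y|$,
\begin{equation}\label{dom}
r^{\frac{d_j-1}p}\,|T(F_t)(x,y)|\,\rho^{\frac{d_k-1}{p'}}\lesssim\sum_{b=0}^1t\,\cH[\kappa_F]\bigl(t(r-b),t(\rho-b)\bigr).
\end{equation}

First let $t\le R_0$, and put $u=tr$, $v=t\rho$. In \eqref{Klow} use $\min\{g_j,g_k\}\le g_j^{1/p}g_k^{1/p'}$ and the identity $tg_j(t)r^{d_j-1}=u^{d_j-1}h_j(t)$. The left side of \eqref{dom} is then at most $Ct\,\alpha_{j,p}(u)\alpha_{k,p'}(v)\kappa_F(u+v)$, where
\[
\alpha_{j,q}(u)=u^{\frac{d_j-1}q}\,h_j(u)\,h_j(t)^{-1/q'},\qquad u\ge t .
\]
If $t\le u\le1$, then $h_j(t)\ge h_j(u)$, so $\alpha_{j,q}(u)\le(ug_j(u))^{1/q}\le1$. If $u\ge1$, then $\alpha_{j,q}(u)\le u^{(d_j-1)(1/q-1/2)}$, because $h_j(t)\ge1$. Therefore
\[
\alpha_{j,p}(u)\alpha_{k,p'}(v)\lesssim(1+u)^{(D-1)\theta}(1+v)^{-(d-1)\theta},
\]
and \eqref{dom} holds with the term $b=0$ alone.

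Next let $M$ be a star and $t>R_0$. Fix $b\in\{0,1\}$, and put $u=t(r-b)$, $v=t(\rho-b)$. Then $r\lesssim1+u$ and $t\rho\gtrsim1+v$, so
\[
\frac r\rho\le1+\frac u{t\rho}\lesssim\frac{1+u+v}{1+v}.
\]
It follows that
\[
r^{(d_j-1)\theta}\rho^{-(d_k-1)\theta}\le r^{(D-d)\theta}\Bigl(\frac r\rho\Bigr)^{(d-1)\theta}\lesssim\frac{(1+u+v)^{(D-1)\theta}}{(1+v)^{(d-1)\theta}} .
\]
With \eqref{Khigh}, this proves \eqref{dom}.

The powers of $r$ and $\rho$ in \eqref{dom} convert the weighted radial measures into Lebesgue measure, and the cross-sections $Y_j\times Z_j$ have finite volume. So Lemma~\ref{hardy} and \eqref{kappa} give the required bound from $L^p(\Omega_k)$ to $L^p(\Omega_j)$. This finishes the proof for stars.

On a manifold it remains to treat $|x|<2$ or $|y|<2$. Suppose that $|x|<2$, $y\in\Omega_k$ and $|y|\ge6$. Then \eqref{Klow} holds with $j=k$. Its right side changes by a bounded factor if $r$ is replaced by any point of $[2,3]$. Since $\{|x|<2\}$ has finite volume, this part is controlled by the majorant just estimated. The kernel is symmetric, so the same argument covers $|y|<2$, $|x|\ge6$. The remaining region is bounded. On it the kernel is that of $F_t(\sqrt L)$, which is $O(\|F\|_\infty)$ because $F_t(\sqrt L)=e^{-L}\bigl(e^{2L}F_t(\sqrt L)\bigr)e^{-L}$ and $e^{-L}$ maps $L^1$ to $L^2$.
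\end{proof}

At high energy on a manifold we use the usual finite propagation argument; compare \cite{CGT,DOS}. We write $C^s$ for the H\"older--Zygmund space.

\begin{lemma}\label{crude}
Let $M$ be a manifold with ends and $s>N\theta$. For $t\ge R_0$,
\[
\|F_t(\sqrt L)\|_{p\to p}+\sum_j\|F_t(\sqrt{L_j})\|_{p\to p}\lesssim\|F\|_{C^s}.
\]
\end{lemma}

\begin{proof}
Extend $F$ evenly, and let $F=\sum_{m\ge0}F^m$ be its Littlewood--Paley decomposition. Then $\widehat{F^m}$ is supported in $[-2^{m+1},2^{m+1}]$ and $|F^m(\lambda)|\lesssim2^{-ms}(1+\lambda^2)^{-N}\|F\|_{C^s}$.

Bounded geometry gives $\|e^{-uL}\|_{1\to2}\lesssim1+u^{-N/4}$, and so $\|(1+L/t^2)^{-N}\|_{1\to2}\lesssim t^{N/2}$ for $t\ge R_0$. By finite propagation speed, the kernel of $F^m_t(\sqrt L)$ vanishes at distances greater than $2^{m+1}/t$. Balls of that radius have volume $O((2^m/t)^N)$. By Cauchy--Schwarz,
\[
\|F_t^m(\sqrt L)\|_{1\to1}\lesssim2^{m(N/2-s)}\|F\|_{C^s}.
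\]
Interpolation with the $L^2$ bound gives $\|F_t^m(\sqrt L)\|_{p\to p}\lesssim2^{m(N\theta-s)}\|F\|_{C^s}$, which is summable. The proof for $L_j$ is the same.
\end{proof}

Combining Proposition~\ref{dyadic} and Lemma~\ref{crude} with \eqref{tensor} and Lemma~\ref{bessel}(iii), we obtain the following.

\begin{coro}\label{smooth}
For large $m$, on a star or a manifold with ends,
\[
\sup_{t>0}\bigl(\|F_t(\sqrt L)\|_{p\to p}+\|T(F_t)\|_{p\to p}\bigr)\lesssim\|F\|_{C^m},\qquad1\le p\le\infty .
\]
\end{coro}

\section{\texorpdfstring{$L^p$}{Lp} boundedness of the Bochner--Riesz means}\label{sec:BR}

Put $S(\lambda)=(1-\lambda^2)_+^\delta$, so that $\sigma_R^\delta(L)=S_R(\sqrt L)$. Put $G=\eta S$. We first show that only $G$ matters.

\begin{lemma}\label{reduce}
For all $\delta\ge0$ and $1\le p\le\infty$, the operators $(S-G)_R(\sqrt L)$ and $T((S-G)_R)$ are bounded on $L^p$ uniformly in $R>0$.
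\end{lemma}

\begin{proof}
Since $\eta=1$ near $1$, the function $(1-\eta)S-e^{-\lambda^2}$ is smooth on $[0,\infty)$, rapidly decreasing with all derivatives, and zero at the origin. It therefore equals $\sum_{n\in\Z}F^n(2^{-n}\lambda)$, with $F^n$ supported in $[\frac12,2]$ and $\|F^n\|_{C^m}\lesssim2^{-|n|}$. Corollary~\ref{smooth} applies to each term. The heat semigroups of $L$ and $L_j$ are contractions on $L^p$, which takes care of $e^{-\lambda^2}$.
\end{proof}

\begin{theorem}\label{scattered}
Assume \eqref{herz} and \eqref{feff}. Then $T(S_R)$ is bounded on $L^p$, uniformly for $R>0$ on a star and uniformly for $0<R\le R_0$ on a manifold.
\end{theorem}

\begin{proof}
We have $|\widehat G(\xi)|\lesssim(1+|\xi|)^{-1-\delta}$, so $\|G\|_{(\delta+1/2)}<\infty$. Since $\delta+\frac12$ is admissible, Proposition~\ref{dyadic} applies to $T(G_R)$. Now use Lemma~\ref{reduce}.
\end{proof}

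\begin{proof}[Proof of sufficiency in Theorems~\ref{main_star} and~\ref{main_mfd}]
On a star, (c)$\Rightarrow$(a) follows from \eqref{decomp}, Theorem~\ref{scattered} and Lemma~\ref{bessel}(ii).

On a manifold, assume \eqref{feff} and the boundedness of $\sigma_1^\delta(\Delta_{\R^D})$. The convolution kernel of this operator must then lie in $L^p(\R^D)$, which is condition \eqref{herz}. So Theorem~\ref{scattered} applies. If $\delta>0$, de Leeuw's restriction theorem for continuous multipliers \cite{dL} shows that $\sigma_1^\delta(\Delta_{\R^{d_j}})$ is bounded on $L^p$ for every $j$. If $\delta=0$ this is immediate, since \eqref{feff} forces $p=2$ or $d=D$. By scaling and \eqref{tensor}, the model terms in \eqref{decomp} are uniformly bounded.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main_trap}(a)]
If $\delta>N\theta$, then \eqref{feff} holds. The Euclidean means on $\R^D$ are bounded, since $\delta>(D-1)\theta$. This covers $R\le R_0$. For $R>R_0$, use Lemma~\ref{reduce} and apply Lemma~\ref{crude} to $G\in C^\delta$.
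\end{proof}

\part{Counterexamples and sharpness}

\section{Counterexamples at a fixed energy}\label{sec:nec}

Fix $R>0$, with $R\le R_0$ if $M$ is a manifold. Throughout this section we assume that $\sigma_R^\delta(L)$ is bounded on $L^p$. By Corollary~\ref{smooth}, so is $G_R(\sqrt L)=\eta_R(\sqrt L)\sigma_R^\delta(L)$.

Let $j\ne k$. By \eqref{stone} and Proposition~\ref{resolvent}(iii), or by \eqref{Wstar} on a star, the mean of the kernel of $G_R(\sqrt L)$ over the cross-sections of $\Omega_j\times\Omega_k$ is
\[
\mathcal K(r,\rho)=\frac2\pi\Im\int G_R(\lambda)\,\lambda\,\tau_{jk}(-i\lambda)P_{j,0}(-i\lambda,r)P_{k,0}(-i\lambda,\rho)\,d\lambda .
\]
We use the endpoint expansion
\[
\int(R-\lambda)_+^\delta w(\lambda)e^{i\lambda u}\,d\lambda=c_\delta w(R)e^{iRu}u^{-1-\delta}+O(u^{-2-\delta}),\qquad u\ge1 .
\]
Here $c_\delta\ne0$, and the error is uniform for $w$ in a bounded subset of $C_c^\infty$; see \cite{Er} or \cite[Lemma~4.1]{CHSY}. Together with \eqref{hankel}, it gives a constant $c\ne0$ such that
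\begin{equation}\label{asymp}
\mathcal K(r,\rho)=\frac{\Im\bigl[c\,\tau_{jk}(-iR)P_{j,0}(-iR,r)P_{k,0}(-iR,\rho)\bigr]}{(r+\rho)^{1+\delta}}
+O\Biggl(\frac{r^{-\frac{d_j-1}2}\rho^{-\frac{d_k-1}2}}{(r+\rho)^{2+\delta}}\Biggr).
\end{equation}

\begin{lemma}\label{nec1}
Suppose that $d_j=D>d=d_k$ and $\tau_{jk}(-iR)\ne0$. Then \eqref{feff} holds.
\end{lemma}

\begin{proof}
By \eqref{asymp} there are $c'\ne0$ and $\vartheta\in\R$ such that, as $r,\rho\to\infty$,
\[
\mathcal K(r,\rho)=r^{-\frac{D-1}2}\rho^{-\frac{d-1}2}(r+\rho)^{-1-\delta}\bigl(c'\cos(R(r+\rho)+\vartheta)+o(1)\bigr).
\]
We use the test function of \cite[Section~6]{CHSY}. On $E_k$ let
\[
f=e^{iR\rho}\rho^{-\frac{d-1}2}\one_{[X,2X]}(\rho),\qquad\text{so that}\quad\|f\|_p\simeq X^{d\theta+\frac12}.
\]
Write the cosine as a sum of two exponentials. One of them cancels the oscillation of $f$. The other gains a factor $X^{-1}$ after an integration by parts. Hence, for large $X$ and $r\in[X,2X]$,
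\[
\Bigl|\int\mathcal K(r,\rho)f(\rho)\rho^{d-1}\,d\rho\Bigr|\gtrsim X^{-\frac{D-1}2-\delta}.
\]
Averaging over cross-sections does not increase $L^p$ norms, so $\|G_R(\sqrt L)f\|_p\gtrsim X^{D\theta+\frac12-\delta}$. Letting $X\to\infty$ gives \eqref{feff}.
\end{proof}

\begin{lemma}\label{nec2}
If $M$ is a star, then \eqref{herz} holds.
\end{lemma}

\begin{proof}
Take $d_j=D$ and any $k\ne j$. Recall that $\tau_{jk}(-iR)=1/A(-iR)\ne0$. Let $f$ be the indicator function of $(1,1+\varepsilon)\subset E_k$. For small $\varepsilon$, the integral of $P_{k,0}(-iR,\cdot)f$ is non-zero. By \eqref{asymp}, on $E_j$ we have
\[
G_R(\sqrt L)f(r)=r^{-\frac{D+1}2-\delta}\bigl(c'\cos(Rr+\vartheta)+o(1)\bigr),\qquad r\to\infty,
\]
with $c'\ne0$. This lies in $L^p(r^{D-1}dr)$ only if \eqref{herz} holds.
\end{proof}

The next lemma is a transplantation argument in the spirit of \cite{KST}.

\begin{lemma}\label{nec3}
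If $M$ is a manifold, then $\sigma_1^\delta(\Delta_{\R^D})$ is bounded on $L^p(\R^D)$.
\end{lemma}

\begin{proof}
Take $d_j=D$ and $f\in C_c^\infty(\R^D)$. For large $a$, regard $f^a=f(\cdot-ae_1)$ as a function on $E_j$ which is constant on $Z_j$. By finite propagation speed, for each $u\in\R$ and all large $a$,
\[
\langle\cos(u\sqrt L)f^a,f^a\rangle=\operatorname{vol}(Z_j)\,\langle\cos(u\sqrt{\Delta_{\R^D}})f,f\rangle .
\]
By L\'evy's continuity theorem, the corresponding spectral measures converge weakly as $a\to\infty$. The limit has no atoms, so we may integrate $S_R$ even when $\delta=0$. After polarisation,
\[
\langle\sigma_R^\delta(L)f_1^a,f_2^a\rangle\longrightarrow\operatorname{vol}(Z_j)\,\langle\sigma_R^\delta(\Delta_{\R^D})f_1,f_2\rangle .
\]
Hence $\|\sigma_R^\delta(\Delta_{\R^D})\|_{p\to p}\le\|\sigma_R^\delta(L)\|_{p\to p}$. The left side does not depend on $R$.
\end{proof}

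\begin{proof}[Proof of necessity in Theorems~\ref{main_star} and~\ref{main_mfd}]
Condition \eqref{feff} is automatic if $D=d$. On a star, $\tau_{jk}(-iR)$ never vanishes, so (b)$\Rightarrow$(c) follows from Lemmas~\ref{nec1} and~\ref{nec2}. On a manifold, the zeros of $\tau_{jk}$ in $\Sigma$ are isolated. We may therefore choose $R\le R_0$ with $\tau_{jk}(-iR)\ne0$ and apply Lemmas~\ref{nec1} and~\ref{nec3}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{explicit}]
Boundedness on $\R^D$ implies \eqref{herz}. So by Theorem~\ref{main_mfd} it is enough to show that \eqref{herz}, \eqref{feff} and $\delta>0$ imply boundedness on $\R^D$. For $D=1$ the kernel is integrable, and for $D=2$ this is the Carleson--Sj\"olin theorem \cite{CS}.

Let $4d\le3D$ and $\theta_0=2/(3D+1)$. By the results of Guth, Hickman and Iliopoulou \cite{GHI}, the Euclidean means are bounded whenever $\theta\ge\theta_0$ and $\delta>D\theta-\frac12$. For $0<\theta<\theta_0$, complex interpolation with $L^2$ gives boundedness for
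\[
\delta>\Bigl(D-\frac{3D+1}4\Bigr)\theta .
\]
Since $(3D+1)/4>d$, this follows from \eqref{feff}.
\end{proof}

\section{Counterexample at high energy}\label{sec:trap}

In this section all ends are Euclidean. Let $\mathcal R(\zeta)$ be the continuation of $(\Delta_{\R^N}-\zeta^2)^{-1}$ from $\Im\zeta>0$ across the positive real axis. It is convolution with
\[
\frac i4\Bigl(\frac\zeta{2\pi|x|}\Bigr)^{\frac N2-1}H^{(1)}_{\frac N2-1}(\zeta|x|).
\]
A number $\zeta$ is a \emph{resonance} if $L\psi=\zeta^2\psi$ has a non-zero smooth outgoing solution. Outgoing means that, near infinity on each end, $\psi$ equals $\mathcal R(\zeta)$ applied to a compactly supported function.

Resonances near the real axis are known to force lower bounds for the spectral measure and the cut-off resolvent \cite{GHS,DDZ}. Here we use the spreading of the escaping wave over distances of order $1/|\Im\zeta|$.

\begin{proof}[Proof of Theorem~\ref{main_trap}(b)]
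Suppose that the means of order $\delta\ge0$ are uniformly bounded on $L^p$. Let $\zeta=\lambda-i\gamma$ run through the sequence \eqref{trap}, with $\lambda$ large. Fix $0<\varepsilon<\frac14$. We write $X\lessapprox Y$ if $X\le C\lambda^CY$ for a constant $C$ that is the same for all terms of the sequence.

\emph{Step 1: an upper bound for the resolvent.} As in \cite[Theorem~2.1]{HeS}, we use the identity
\[
(L-w)^{-1}=(\delta+1)\int_0^\infty\frac{u^\delta}{(u-w)^{\delta+2}}\,\sigma^\delta_{\sqrt u}(L)\,du,\qquad\Im w>0 .
\]
It follows by integrating $\partial_u\bigl((u-\xi)/(u-w)\bigr)^{\delta+1}$ over $u>\xi$ and applying the spectral theorem. For $w=\bar\zeta^2$ it gives
\begin{equation}\label{resup}
\|(L-\bar\zeta^2)^{-1}\|_{p\to p}\lessapprox\gamma^{-1-\delta}.
\end{equation}

\emph{Step 2: the far field.} Let $\psi$ be an outgoing solution for $\zeta$. Choose a smooth $\chi$ with $\chi=0$ for $|x|\le3$ and $\chi=1$ for $|x|\ge4$. Extend $\chi\psi|_{E_j}$ by zero to $\R^N$, and put $\phi_j=[L,\chi]\psi|_{E_j}$. The operator $\mathcal R(\zeta)(\Delta_{\R^N}-\zeta^2)$ fixes compactly supported smooth functions, and hence all outgoing ones. Therefore
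\[
\chi\psi|_{E_j}=\mathcal R(\zeta)\phi_j .
\]
In particular $\psi$ does not vanish identically on $\{|x|\le5\}$, and we normalise its $L^2$ norm there to be $1$. Interior estimates give $\|\phi_j\|_2\lesssim\lambda$.

Put $\Phi_j(\omega)=\widehat{\phi_j}(\lambda\omega)$ for $\omega\in S^{N-1}$. Let $\zeta'\in\{\zeta,\bar\zeta\}$ and $\gamma^{-1}\le r\le2\gamma^{-1}$. For $|y|\le4$ we have $|r\omega-y|=r-\omega\cdot y+O(\gamma)$. The asymptotics of the Hankel function give
\begin{equation}\label{far}
\mathcal R(\zeta')\phi_j(r\omega)=c_N\lambda^{\frac{N-3}2}r^{-\frac{N-1}2}e^{i\zeta'r}\bigl(\Phi_j(\omega)+O(\lambda^2\gamma)\bigr),
\end{equation}
where $c_N\ne0$ and $|e^{i\zeta'r}|\simeq1$. The radial derivative satisfies the same formula with an extra factor $i\lambda$.

Regard $\Phi=(\Phi_j)$ as a function on a disjoint union of spheres. By Green's formula and \eqref{far},
\[
2\lambda\gamma\le2\lambda\gamma\int_{|x|\le1/\gamma}|\psi|^2=\Im\int_{|x|=1/\gamma}\overline\psi\,\partial_r\psi\lessapprox\|\Phi\|_2^2+\gamma^2 .
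\]
The last term can be absorbed because of \eqref{trap}. Thus $\gamma^{1/2}\lessapprox\|\Phi\|_2$. On the other hand, $\|\Phi\|_{C^m}\le C_m\lambda^{m+1}$ for every $m$. For $m=m(\varepsilon)$ large, the Gagliardo--Nirenberg inequality gives $\|\Phi\|_2\lesssim\|\Phi\|_1^{1-\varepsilon}\|\Phi\|_{C^m}^\varepsilon$. Consequently
\begin{equation}\label{farlow}
\gamma^{\frac12+\varepsilon}\lessapprox\|\Phi\|_1\lesssim\|\Phi\|_p .
\end{equation}

\emph{Step 3: the test function.} Choose a smooth $\tilde\chi$ with $\tilde\chi=0$ for $|x|\le\frac32$ and $\tilde\chi=1$ for $|x|\ge2$. On $E_j$ let $v=(\mathcal R(\bar\zeta)-\mathcal R(\zeta))\phi_j$, and put
\[
\Psi=\psi+\tilde\chi v .
\]
On $E_j\cap\{|x|\ge4\}$ we have $\Psi=\mathcal R(\bar\zeta)\phi_j$, which decays exponentially. So $\Psi$ is in the domain of $L$. On the ends, $(L-\bar\zeta^2)v=-(\zeta^2-\bar\zeta^2)\chi\psi$. Hence
\[
f:=(L-\bar\zeta^2)\Psi=(\zeta^2-\bar\zeta^2)(1-\chi)\psi+[L,\tilde\chi]v .
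\]
This function is supported in $\{|x|\le4\}$. Distances between points in the supports of $\nabla\tilde\chi$ and $\phi_j$ lie in $[1,6]$. At such distances, the kernel of $\mathcal R(\bar\zeta)-\mathcal R(\zeta)$ and its gradient are $\lessapprox\gamma$. Therefore
\[
\|f\|_p\lesssim\|f\|_2\lessapprox\gamma .
\]
By \eqref{farlow} and \eqref{trap}, the error in \eqref{far} is negligible compared with $\|\Phi\|_p$. Integrating over $\gamma^{-1}\le|x|\le2\gamma^{-1}$, we find
\[
\gamma^{\varepsilon-N\theta}=\gamma^{\frac{N-1}2-\frac Np}\,\gamma^{\frac12+\varepsilon}\lessapprox\|\Psi\|_p .
\]
But \eqref{resup} gives $\|\Psi\|_p\lessapprox\gamma^{-1-\delta}\|f\|_p\lessapprox\gamma^{-\delta}$. By \eqref{trap}, this is possible only if $\delta\ge N\theta-\varepsilon$. Since $\varepsilon$ was arbitrary, $\delta\ge N\theta$.
\end{proof}

The last assertion of Theorem~\ref{main_trap} follows from a standard construction.

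\begin{lemma}
Give $\R\times S^{N-1}$ the metric $dr^2+a(r)^2g_{S^{N-1}}$, where $a$ is smooth, positive and even, and $a(r)=|r|$ for $|r|\ge1$. If $a$ has a strict local maximum, then this manifold is strongly trapping.
\end{lemma}

\begin{proof}
Let $Y$ be a spherical harmonic of degree $\ell$. On functions $a^{-(N-1)/2}u(r)Y$, the operator $L$ acts as
\[
u\mapsto-u''+\ell(\ell+N-2)a^{-2}u+Vu,
\]
with $V$ bounded and independent of $\ell$. The potential $a^{-2}$ has a strict local minimum. Take the positive Dirichlet ground state on a small interval centred there, with eigenvalue $\lambda_\ell^2\simeq\ell^2$. By Agmon's estimate, it is $O(e^{-c\ell})$ in $H^1$ near the ends of the interval. Cut it off, add its reflection in $r=0$, and normalise. We obtain even functions $u_\ell$, supported in a fixed compact set, with $\|u_\ell\|_2=1$ and $\|(L-\lambda_\ell^2)u_\ell\|_2=O(\lambda_\ell^{-\infty})$.

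On even functions, $L$ is the Neumann Laplacian of $\{r\ge0\}$. This is a compactly supported black box perturbation of $\Delta_{\R^N}$. For such operators, the theorem of Tang and Zworski \cite{TZ} (see also \cite{St}) states that quasimodes with the above properties produce resonances $\zeta_n$ with $\Re\zeta_n\to\infty$ and $0\le-\Im\zeta_n=O((\Re\zeta_n)^{-\infty})$. Rellich's theorem and unique continuation exclude $\Im\zeta_n=0$. The outgoing solutions extend evenly to the whole manifold, so \eqref{trap} holds.
\end{proof}

\section{A sharp H\"ormander-type spectral multiplier theorem}\label{sec:hor}

Put
\[
s_p=\max\bigl\{D\theta,\ \tfrac12+(D-d)\theta\bigr\}.
\]
For two ends of dimensions greater than two, \cite[Corollary~7.1]{CHSY} treats compactly supported multipliers in $W^{s,1}$ with $s>s_p+\frac12$. The next theorem gives the gain of half a derivative expected in Q4, and does not require compact support.

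\begin{theorem}\label{hor}
Let $M$ be a star and $1<p<\infty$. If $s>s_p$, then for every bounded Borel function $F$,
\begin{equation}\label{horeq}
\|F(\sqrt L)\|_{p\to p}\le C\sup_{t>0}\|\eta F(t\cdot)\|_{W^{s,2}} .
\end{equation}
If $s<s_p$, this estimate is false.
\end{theorem}

\begin{proof}
Let $s>s_p$, and assume that the supremum equals $1$. The model terms in \eqref{decomp} are bounded by Lemma~\ref{bessel}(i). Put $F^n=\eta F(2^n\cdot)$, so that $\|F^n\|_{(s)}\lesssim1$, and let $\cH_n=\cH[\kappa_{F^n}]$. Zero is not an eigenvalue of $L$ or of $L_j$, so $T(F)=\sum_nT(F^n_{2^n})$ strongly in $L^2$. By \eqref{dom}, it suffices to prove that the kernel
\[
\sum_{n\in\Z}2^n\cH_n(2^nu,2^nv)
\]
is bounded on $L^p(\R_+,du)$.

Choose $0<\varepsilon<1/p'$ with $s-2\varepsilon>s_p$. By Lemma~\ref{hardy}, applied with $s-2\varepsilon$, the kernels $\widetilde\cH_n=(1+u+v)^{2\varepsilon}\cH_n$ are uniformly bounded on $L^p$. By \eqref{kappa}, $\widetilde\cH_n$ changes by a bounded factor when either variable moves within $(0,1)$. Also $u^{-\varepsilon}\in L^p(0,1)\cap L^{p'}(0,1)$. By H\"older's inequality on $(0,1)$, the kernels
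\[
\max\{u^{-\varepsilon},1\}\,\widetilde\cH_n(u,v)\max\{v^{-\varepsilon},1\}
\]
are therefore uniformly bounded on $L^p$ as well. They dominate $\cH_n(u,v)/(w(u)w(v))$, where $w(u)=\min\{u,1/u\}^\varepsilon$. Hence, for $f_1,f_2\ge0$,
\begin{align*}
\sum_n\iint2^n\cH_n(2^nu,2^nv)f_1(v)f_2(u)\,du\,dv
&\lesssim\sum_n\|w(2^n\cdot)f_1\|_p\,\|w(2^n\cdot)f_2\|_{p'}\\
&\lesssim\|f_1\|_p\|f_2\|_{p'} .
\end{align*}
The last step uses H\"older's inequality in $n$ and the bound $\sum_nw(2^nu)^q\lesssim1$ for $q=p,p'$. This proves \eqref{horeq}.

Now let $s<s_p$. If $s_p>\frac12$, choose $\delta>0$ with $s<\delta+\frac12<s_p$. For $F=(1-\lambda^2)_+^\delta$ the right side of \eqref{horeq} is finite, while the left side is infinite by Theorem~\ref{main_star}. If $s_p=\frac12$, note that the spectrum of $L$ is $[0,\infty)$. By duality and interpolation, \eqref{horeq} would give $\|F\|_\infty\lesssim\|F\|_{W^{s,2}}$ for $F\in C_c^\infty((1,2))$. This is false for $s<\frac12$.
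\end{proof}

\section{Open problems}\label{sec:open}

The results above leave three questions about manifolds.

\medskip
\noindent P1. \emph{Intermediate energies.} The number $R_0^2$ lies below the first non-zero eigenvalue of every $Z_j$. Above that eigenvalue new scattering channels open. Does the characterisation in Theorem~\ref{main_mfd} hold on every bounded range of $R$?

\medskip
\noindent P2. \emph{Weak trapping.} Theorem~\ref{main_trap} shows that sufficiency of \eqref{herz} and \eqref{feff} for all $R$ needs a dynamical hypothesis. An end with $\dim Z_j>0$ always contains closed geodesics, so absence of trapping is not available when the ends are unequal. Which hypothesis should replace it?

\medskip
\noindent P3. \emph{The critical order.} On a strongly trapping manifold, Theorem~\ref{main_trap} does not decide the case $\delta=N\theta$ for $p\ne2$.

\end{document}
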